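\documentclass[pre,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact spatial survival probabilities for one-dimensional fluctuating interfaces sampled at a finite interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly the spatial survival probabilities of a periodic Edwards-Wilkinson interface in the steady state, for any system size, sampling interval and lattice spacing, with the zero-area constraint enforced. A splitting property of a Brownian bridge above a parabola gives a closed recursion in the number of sampled points. This leads to geometrically convergent series, with explicit error bounds, for both steady-state and finite initial conditions. The generating function of the recursion obeys the cylindrical Korteweg-de Vries equation. We use this to prove that the steady-state scaling function has an asymptotic expansion to all orders in the square root of the sampling interval, and we obtain its first five terms. For finite initial conditions, sampling multiplies the continuum result, to leading order, by a factor fixed by a renewal function. For the simulation of Majumdar and Dasgupta this factor is $3.25$, close to the value $3.167$ that they fitted.
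\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

First-passage statistics give a sensitive description of the geometry of a rough interface~\cite{bms}. Spatial persistence has been studied in theory~\cite{mb,cdd} and measured for combustion fronts~\cite{meri} and crystal steps~\cite{conrad}. Its companion, the \emph{spatial survival probability}, is the probability that the profile stays on one side of its average height over a given distance. In every simulation or experiment the profile is finite and is read at discrete points, and both facts affect the result~\cite{rev,mbe}.

Majumdar and Dasgupta (MD)~\cite{md} studied this quantity for the Edwards-Wilkinson (EW) interface~\cite{ew} on a ring of length $L$. Their simulations showed that the survival probability over a distance $x$ is a function $f_d(x/L,\delta/L)$, where $\delta$ is the sampling interval. Their theory was restricted to $\delta=0$. There they obtained a formal path-integral expression, and then a closed form for $f_d(u,0)$ through an uncontrolled ``deterministic approximation''. For finite initial conditions (FIC), their formula had to be multiplied by a fitted factor $3.167$ to match the data. They attributed this to sampling, and left the full analysis of discrete sampling as an open problem. Later work on the zeros of discrete EW rings has been largely numerical~\cite{zlk}, and we know of no exact result for these survival probabilities at general $x$ and $\delta>0$.

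In this paper we solve that problem. The EW equation is
\begin{equation}
\partial_t h=\Gamma\,\partial_x^2h+\eta ,\qquad
\langle\eta(x,t)\eta(x',t')\rangle=2D'\delta(x-x')\delta(t-t'),
\end{equation}
with periodic boundary conditions and with $h$ measured from its spatial average. We treat the continuum and the lattice model of spacing $\epsilon$ together, with $\epsilon=0$ denoting the continuum. A steady-state profile is read at the points $x_k=k\delta$, $k=0,\dots,n$, and the heights are called $h_k$. We write
\begin{equation}
x=n\delta,\qquad \ell=L-x>0,\qquad u=x/L .
\end{equation}
The steady-state survival probability $Q$ is the probability that $h_0,\dots,h_n$ all have the same sign. Let $Q(y)$ be the same probability conditioned on $h_0=y$, and let $P_{\rm st}$ be the one-point height density. The FIC survival probability is
\begin{equation}
Q_{FIC}=\int_0^wP_{\rm st}(y)\,Q(y)\,dy\Big/\int_0^wP_{\rm st}(y)\,dy .
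\label{ficdef}
\end{equation}

Our main result, Eqs.~(\ref{coef}) and (\ref{main}), is an exact convergent series for $Q$ at arbitrary $n$, $L$, $\delta$ and $\epsilon$. Its coefficients follow from a finite algebraic recursion. Equations~(\ref{pirec}) and (\ref{ficexact}) give the exact $Q_{FIC}$ for every $w$. From the recursion we derive the expansion of $f_d$ to all orders in $\sqrt{\delta/L}$, Eqs.~(\ref{expansion}) and (\ref{fm}). We also obtain the FIC sampling factor without fitting, Eq.~(\ref{factor}).

Several ingredients come from earlier work. For a free Gaussian walk, sampling shifts a barrier by an amount proportional to $\zeta(1/2)\sqrt\delta$~\cite{sieg,agp}, and higher corrections contain further zeta values~\cite{cp,jvl}. Schehr and Majumdar~\cite{sm} found the leading finite-size correction to the maximal relative height of a whole ring, and solved a model with exponentially distributed steps. Differentiating Gaussian orthant probabilities with respect to a parameter is a classical method~\cite{plackett}, and our recursion is a finite-$\delta$ counterpart of the quadratic recursion for the moments of the Brownian excursion area~\cite{takacs}. The Laplace transform that we study is, up to rescaling, a cyclic Gaussian integral that Okounkov~\cite{okounkov} related to the Airy kernel and to the Korteweg-de Vries (KdV) hierarchy. Deformed Airy-kernel determinants are also known to solve KdV~\cite{qr,ccr}. The occurrence of KdV for such integrals is therefore not new. What we add is an elementary recursion that closes for a partly sampled ring, and the resulting solution of the survival problem.

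Section~\ref{analytic} derives the recursion and applies it to the two kinds of initial condition. Section~\ref{concl} summarizes the results and their limits. The continuum limit is worked out in Appendix~\ref{appA}, and the error estimates for the expansion are proved in Appendix~\ref{appB}.

\section{Analytic calculations}
\label{analytic}

We choose the unit of height so that $\Gamma=D'$. In the steady state, the profile seen from any origin, $b(z)=h(z)-h(0)$, is then a standard Brownian bridge on $[0,L]$, restricted to the lattice if $\epsilon>0$~\cite{md,mc}. Its variance is $d^2(z)=z(L-z)/L$, and we put $d_k=d(x_k)$. The heights are Gaussian with zero mean, and translation invariance gives
\begin{equation}
\langle h(0)h(z)\rangle=\sigma^2-\tfrac12d^2(z),\qquad
\sigma^2=\frac{L^2-\epsilon^2}{12L},\qquad S\equiv L\sigma .
\label{cov}
\end{equation}
The value of $\sigma^2$ is fixed by the zero-area constraint, which makes the covariance average to zero over the ring.

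Let $I$ be the area under the polygon through the sampled values of $b$ and the end point $b(L)=0$. It is the conditional mean of $\int_0^Lb$ given the samples. A bridge of length $t$ has an area of variance $t^3/12$, so
\begin{equation}
\langle I\,b(x_k)\rangle=\tfrac12Ld_k^2,\qquad
v\equiv\langle I^2\rangle=\tfrac1{12}\left(L^3-\ell^3-n\delta^3\right).
\label{area}
\end{equation}
By Eqs.~(\ref{cov}) and (\ref{area}), the variable $Lh_0+I$ is independent of the sampled increments and has variance $S^2-v$. Convergence will be governed by
\begin{equation}
\rho=\frac v{S^2}=\frac{L^3-\ell^3-n\delta^3}{L^3-L\epsilon^2}.
\label{rho}
\end{equation}
We take $n\ge1$. On the lattice $\ell$ and $\delta$ are multiples of $\epsilon$, so $\rho<1$ unless $\ell=\delta=\epsilon$. In that case every site is sampled and $Q=0$. We exclude it from the series below.

We shall use the shift formula for jointly Gaussian centered variables $Y$ and ${\bf b}$,
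\begin{equation}
\big\langle e^{\lambda Y}F({\bf b})\big\rangle
=e^{\lambda^2\langle Y^2\rangle/2}\,\big\langle F({\bf b}+\lambda\langle Y{\bf b}\rangle)\big\rangle .
\label{shift}
\end{equation}

\subsection{Sampled Brownian Bridge above a Parabola}

For a finite set ${\cal X}\subset(0,L)$, define
\begin{equation}
\Pi({\cal X},L;y,y')={\rm Prob}\big[b(z)+\mu(z)>0\ \hbox{for all}\ z\in{\cal X}\big],\qquad
\mu(z)=y+(y'-y)\frac zL-\frac\lambda2z(L-z).
\label{pidef}
\end{equation}
The dependence on $\lambda$ is left implicit, and $\Pi=1$ if ${\cal X}$ is empty.

Now differentiate with respect to $\lambda$. Each point $z\in{\cal X}$ contributes a product of three factors:
\begin{itemize}
\item the velocity $\partial_\lambda\mu(z)=-Ld^2(z)/2$;
\item the probability density of $b(z)+\mu(z)$ at zero;
\item the conditional probability that the other inequalities hold.
\end{itemize}
Given $b(z)+\mu(z)=0$, the parts of the path to the left and right of $z$ are independent. Each is a Brownian bridge plus a quadratic whose second derivative is still $\lambda$, because conditioning only adds a linear function on each side. Both parts are therefore of the form (\ref{pidef}) with the same $\lambda$, and
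\begin{equation}
\partial_\lambda\Pi({\cal X},L;y,y')=-\frac L{2\sqrt{2\pi}}\sum_{z\in{\cal X}}d(z)\,e^{-\mu^2(z)/2d^2(z)}\,
\Pi({\cal X}_<,z;y,0)\,\Pi({\cal X}_>,L-z;0,y').
\label{split}
\end{equation}
Here ${\cal X}_<$ consists of the points to the left of $z$, and ${\cal X}_>$ of those to the right, measured from $z$.

We also need complex $\lambda$. Let the gaps of ${\cal X}$ be those of our sample, in any order. Equation~(\ref{shift}) with $Y=-I$ gives $\Pi=e^{-\lambda^2v/2}\langle e^{-\lambda I}\chi\rangle$, where $\chi$ is the indicator of the event in Eq.~(\ref{pidef}) at $\lambda=0$. Hence $\Pi$ is an entire function of $\lambda$. Replacing $\chi$ by $1$ in its modulus gives
\begin{equation}
|\Pi|\le e^{v({\rm Im}\,\lambda)^2/2}.
\label{growth}
\end{equation}

\subsection{Steady-state Survival Probability}

\subsubsection{Closed Recursion for the Lowest Sampled Height}

Let $M=\min_{0\le k\le n}h_k$. By symmetry, $Q=2\,{\rm Prob}(M>0)$. We split the Laplace transform of $M$ according to the index $a$ at which the minimum occurs, and apply Eq.~(\ref{shift}) with $Y=Lh_a$. This gives
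\begin{equation}
\big\langle e^{\lambda LM}\big\rangle=e^{\lambda^2S^2/2}\,\Psi_n(\lambda),\qquad
\Psi_n=\sum_{a=0}^n\Pi({\cal X}_a,L;0,0),
\label{psidef}
\end{equation}
where ${\cal X}_a$ is the set of the other sample points, measured around the ring from $x_a$. The function $\Psi_n$ does not depend on $\epsilon$, and $\Psi_n(0)=1$.

We regard $\delta$ and $\ell$ as fixed, so that $\Psi_n$ refers to a ring of length $\ell+n\delta$, with $\Psi_0=1$. Let $\Phi_k$ be $\Psi_{k-1}$ at $\ell=\delta$. It describes a ring with $k$ equally spaced sample points. By rotation symmetry, each of its $k$ terms in Eq.~(\ref{psidef}) equals $\Phi_k/k$.

Apply Eq.~(\ref{split}) to every term of $\Psi_n$. Each pair of indices $\{a,a+k\}$ occurs twice, and cuts the ring into two arcs. The arc with $k$ equal gaps contributes $\Phi_k/k$. The other arc contains the gap $\ell$. When its ends are joined, it is a ring with $n-k+1$ sample points, seen from the point of index $a$. The sum over $a=0,\dots,n-k$ thus rebuilds exactly $\Psi_{n-k}$. We obtain the closed recursion
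\begin{equation}
\frac{d\Psi_n}{d\lambda}=-\frac L{\sqrt{2\pi}}\sum_{k=1}^n\frac{d_k}k\,e^{-\lambda^2L^2d_k^2/8}\,\Phi_k\,\Psi_{n-k},
\qquad L=\ell+n\delta .
\label{rec}
\end{equation}
Setting $\ell=\delta$ in the same equation determines the $\Phi_k$.

\subsubsection{Explicit Series for the Survival Probability}

Write $\Psi_n=\sum_j\psi_{n,j}\lambda^j$ and $\Phi_k=\sum_j\phi_{k,j}\lambda^j$. Then $\psi_{n,0}=\phi_{k,0}=1$, and Eq.~(\ref{rec}) becomes
\begin{equation}
\psi_{n,j+1}=-\frac L{(j+1)\sqrt{2\pi}}\sum_{k=1}^n\frac{d_k}k
\sum_{2p+r+r'=j}\frac1{p!}\Big(-\frac{L^2d_k^2}8\Big)^{p}\phi_{k,r}\,\psi_{n-k,r'} ,
\label{coef}
\end{equation}
with $\phi_{k,j}=\psi_{k-1,j}|_{\ell=\delta}$. Fourier inversion of Eq.~(\ref{psidef}) gives
\begin{equation}
Q=1+\frac2\pi\int_0^\infty\frac{dq}q\,{\rm Im}\big\langle e^{iqLM}\big\rangle
=1+\frac2\pi\int_0^\infty\frac{dq}q\,e^{-q^2S^2/2}\,{\rm Im}\,\Psi_n(iq).
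\label{inv}
\end{equation}
Integrating the Taylor series term by term, we find
\begin{equation}
\boxed{\;Q=1+\sum_{j=0}^\infty Q_j,\qquad
Q_j=\sqrt{\frac2\pi}\,(-1)^j\,(2j-1)!!\;\frac{\psi_{n,2j+1}}{S^{2j+1}}\;}
\label{main}
\end{equation}
with $(-1)!!=1$.

To justify the interchange, note that Eq.~(\ref{growth}) and Cauchy's inequality on the circle $|\lambda|^2=j/v$ give $|\psi_{n,j}|\le(n+1)(ev/j)^{j/2}$. Together with $(2j-1)!!\le\sqrt2\,(2j/e)^j$, this yields
\begin{equation}
|Q_j|\le2(n+1)\,\rho^{\,j+1/2}.
\label{termbound}
\end{equation}
The integral of the absolute value of the $j$th term is $|Q_j|$, so the interchange is allowed. Stopping before the term $j=J$ causes an error of at most $2(n+1)\rho^{J+1/2}/(1-\rho)$.

Equations~(\ref{coef}) and (\ref{main}) are the exact solution for the sampled survival probability. They replace an $(n+1)$-dimensional integral by $O(n^2)$ products of truncated power series. At fixed $u$, the number of terms needed grows only logarithmically with $n$ and with the inverse of the tolerance. The lattice spacing enters only through $S$.

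The first cases provide a check. For $n=1$, Eq.~(\ref{rec}) gives $\Psi_1={\rm erfc}(\lambda Ld_1/\sqrt8)$, and Eq.~(\ref{main}) sums to $1-(2/\pi)\arcsin(d_1/2\sigma)$. For $n=2$, the odd part of $\Psi_2$ is a sum of two error functions, and
\begin{equation}
Q=1-\frac2\pi\arcsin\frac{d_1}{2\sigma}-\frac1\pi\arcsin\frac{d_2}{2\sigma}.
\end{equation}
These are the classical sign probabilities for two and three Gaussian variables.

\subsubsection{Expansion of the Scaling Function in the Sampling Interval}

Introduce two generating functions, understood as power series in $\lambda$ with coefficients defined for ${\rm Re}\,s>0$:
\begin{equation}
U=\delta\sum_{k\ge1}\frac{e^{-sx_k+\lambda^2x_k^3/24}}{\sqrt{2\pi x_k}}\,\Phi_k,\qquad
W=\delta\sum_{n\ge0}\frac{e^{-sL+\lambda^2L^3/24}}{\sqrt{2\pi L}}\,\Psi_n\quad(L=\ell+n\delta).
\end{equation}
Since $3L^2d_k^2=L^3-x_k^3-(L-x_k)^3$, the Gaussian factor in Eq.~(\ref{rec}) is absorbed, and the sum over $k$ becomes a convolution. Noting that $W=U$ when $\ell=\delta$, we get
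\begin{equation}
U_\lambda=UU_s-\frac\lambda{12}U_{sss},\qquad
W_\lambda=UW_s-\frac\lambda{12}W_{sss}.
\label{kdv}
\end{equation}
The first equation is the cylindrical KdV equation for $U/\lambda$, with $\lambda^2$ as time. Neither equation contains $\delta$ or $\ell$. These enter only through the data at $\lambda=0$,
\begin{eqnarray}
U_0&=&\sqrt{\frac\delta{2\pi}}\,{\rm Li}_{1/2}(e^{-s\delta})=\frac1{\sqrt{2s}}+\sum_{p\ge0}c_ps^p,\qquad
c_p=\frac{(-1)^p\zeta(\frac12-p)}{p!\sqrt{2\pi}}\,\delta^{p+1/2},
\label{U0}\\
W_0&=&\frac1{\pi\sqrt2}\int_0^\infty\frac{dt}{\sqrt t}\,\frac{e^{-(s+t)\ell}}{s+t}\,T\big((s+t)\delta\big),\qquad
T(z)=\frac z{1-e^{-z}}=1+\frac z2+\frac{z^2}{12}+\cdots .
\label{W0}
\end{eqnarray}
The series in Eq.~(\ref{U0}) converges for $|s|\delta<2\pi$. Equation~(\ref{W0}) follows from $L^{-1/2}=\int_0^\infty e^{-tL}\,dt/\sqrt{\pi t}$.

From now on we rescale to $L=1$, so that $\delta$ stands for $\delta/L$, and we fix $\omega=\epsilon/\delta$. Appendix~\ref{appB} proves that, for every $J$,
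\begin{equation}
Q=\sum_{m<J}f_m(u)\,\delta^{m/2}+O(\delta^{J/2}),
\label{expansion}
\end{equation}
uniformly for $u$ in compact subsets of $(0,1)$. It also proves that the $f_m$ are obtained by the following rule. Expand the data (\ref{U0}) and (\ref{W0}) in $\sqrt\delta$, and solve Eq.~(\ref{kdv}) in powers of $\lambda$. Then invert the Laplace transform in $s$ term by term, and insert the result in Eq.~(\ref{inv}).

A symmetry lets us carry this out in closed form through order $\delta^2$. Let $\hat U,\hat W$ be the solution for $\delta=0$, that is, with $c_p=0$ and $T=1$. The inverse Laplace transform of $\hat W$ at length $L$ is $(2\pi L)^{-1/2}{\cal B}(1-\ell/L,\lambda L^{3/2})$, where
\begin{equation}
{\cal B}(u,\lambda)=\Big\langle\exp\Big(\lambda\min_{[0,u]}h\Big)\Big\rangle
\end{equation}
refers to the continuum ring of unit length. This follows from Brownian scaling and the convergence of the moments of $M$ as $\delta\to0$. Now put
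\begin{equation}
\gamma=1-c_1\lambda,\qquad\tilde s=(s+c_0\lambda)/\gamma,\qquad\tilde\lambda=\lambda/\gamma .
\end{equation}
Using $\partial_\lambda\tilde\lambda=\gamma^{-2}$ and $\partial_\lambda\tilde s=(c_0+c_1s)\gamma^{-2}$, one checks that
\begin{equation}
U=\big[c_0+c_1s+\hat U(\tilde s,\tilde\lambda)\big]/\gamma,\qquad W=\hat W(\tilde s,\tilde\lambda)
\end{equation}
also solve Eq.~(\ref{kdv}). This solution includes the terms $c_0$ and $c_1$ of Eq.~(\ref{U0}) exactly, and the remaining $c_p$ are $O(\delta^{5/2})$.

The factor $T$ in Eq.~(\ref{W0}) acts on the data as $T(-\delta\partial_\ell)$. This operator commutes with the linear equation for $W$, and equals $T(\delta\partial_u)$ at $L=1$. Finally, the lattice multiplies Eq.~(\ref{psidef}) by $e^{-\lambda^2\epsilon^2/24}$. Changing the variable from $s$ to $\tilde s$ in the inverse transform, we find, up to terms of order $\delta^{5/2}$,
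\begin{eqnarray}
\big\langle e^{\lambda M}\big\rangle&\simeq&e^{-\lambda^2\epsilon^2/24}\,T(\delta\partial_u)\,\gamma^{1/2}e^{-c_0\lambda}\,
{\cal B}\Big(1-\frac{1-u}\gamma,\lambda\gamma^{1/2}\Big)\nonumber\\
&\simeq&e^{-\lambda^2\epsilon^2/24}\,T(\delta\partial_u)\,e^{\beta\lambda\sqrt\delta}
\Big\{1-\kappa\delta^{3/2}\lambda\Big[\tfrac12+\tfrac12\lambda\partial_\lambda+(1-u)\partial_u\Big]\Big\}{\cal B}.
\label{Bexp}
\end{eqnarray}
The two constants are
\begin{equation}
\beta=-\frac{\zeta(1/2)}{\sqrt{2\pi}}\simeq0.5826,\qquad
\kappa=-\frac{\zeta(-1/2)}{\sqrt{2\pi}}\simeq0.0829 .
\end{equation}

It remains to apply Eq.~(\ref{inv}). Let $G(u,y)={\rm Prob}(\min_{[0,u]}h>-y)$ in the continuum, and let $g_p(u)=2\,\partial_y^pG(u,0)$. The inversion maps $\lambda^p{\cal B}$ to $g_p$. After an integration by parts, it maps $\lambda^{p+1}\partial_\lambda{\cal B}$ to $-p\,g_p$. It commutes with $\partial_u$ and $\partial_u^2$, because of the Gaussian decay noted in Appendix~\ref{appA}. Therefore
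\begin{eqnarray}
f_0&=&g_0,\qquad f_1=\beta g_1,\qquad f_2=\tfrac12\beta^2g_2+\tfrac12g_0',\nonumber\\
f_3&=&\tfrac16\beta^3g_3+\big[\tfrac12\beta-\kappa(1-u)\big]g_1',\nonumber\\
f_4&=&\tfrac1{24}\beta^4g_4+\big[\tfrac14\beta^2-\kappa\beta(1-u)\big]g_2'+\tfrac1{12}g_0''
+\big[\tfrac12\kappa\beta-\tfrac1{24}\omega^2\big]g_2 .
\label{fm}
\end{eqnarray}
Appendix~\ref{appA} shows that
\begin{equation}
g_p(u)=\frac{\sqrt3}\pi\int_u^1\frac{(t-u)\,dt}{t^{3/2}(1-t)^2}\;
\partial_y^p\Big\langle\exp\Big[-\frac{6(t^{3/2}{\cal A}-y)^2}{(1-t)^3}\Big]\Big\rangle\Big|_{y=0},
\label{gp}
\end{equation}
where ${\cal A}$ is the area under a standard Brownian excursion, whose law is the Airy distribution~\cite{takacs,mc}.

The leading term $f_0$ is the function that MD approximated. It vanishes faster than any power of $1-u$, because the Airy density vanishes to all orders at the origin. Their approximation gives $(1-u)^4$ instead. Through order $\delta$, sampling is equivalent to lowering the reference level by $\beta\sqrt\delta$ and lengthening the interval by $\delta/2$. This description fails at order $\delta^{3/2}$, where $\zeta(-1/2)$ appears. The parameter $\omega$ first occurs in $f_4$. The two-variable scaling law observed by MD is thus exact in the continuum, and on the lattice it has a correction of order $(\epsilon/L)^2$.

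\subsection{Survival Probability for Finite Initial Conditions}

We return to general $L$. Write $\Pi_n(y,y';\ell)$ for the probability (\ref{pidef}) with ${\cal X}=\{x_1,\dots,x_n\}$ and $L=\ell+n\delta$. We have $\Pi_0=1$, and $\Pi_n\to0$ as $\lambda\to+\infty$ for $n\ge1$. Integrating Eq.~(\ref{split}) gives
\begin{equation}
\Pi_n(y,y';\ell)=\frac L{2\sqrt{2\pi}}\sum_{k=1}^nd_k\int_\lambda^\infty d\lambda'\,
\Big[e^{-\mu^2(x_k)/2d_k^2}\,\Pi_{k-1}(y,0;\delta)\,\Pi_{n-k}(0,y';\ell)\Big]_{\lambda'} .
\label{pirec}
\end{equation}
The factors on the right obey the same equation with fewer points. Hence $\Pi_n$ is determined by successive one-dimensional integrations.

For $y>0$, Eq.~(\ref{shift}) shows that $e^{\lambda^2S^2/2}\Pi_n(y,y;\ell)$ is the average of $e^{\lambda Lh_0}$ over the event that $y+h_k-h_0>0$ for all $k$. Inverting this transform at $h_0=y$, we obtain
\begin{equation}
P_{\rm st}(y)\,Q(y)=L\int_{-\infty}^\infty\frac{dq}{2\pi}\,e^{-iqLy-q^2S^2/2}\,\Pi_n(y,y;\ell)\big|_{\lambda=iq}.
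\end{equation}
Equation~(\ref{growth}) and $\rho<1$ allow us to move the contour to ${\rm Re}\,\lambda=Ly/S^2$. Expanding $\Pi_n$ about that point gives
\begin{equation}
\boxed{\;Q(y)=\sum_{j=0}^\infty\frac1{j!}\Big(-\frac1{2S^2}\Big)^j\,
\partial_\lambda^{2j}\,\Pi_n(y,y;\ell)\Big|_{\lambda=Ly/S^2}\;}
\label{ficexact}
\end{equation}
The Cauchy estimate used for Eq.~(\ref{termbound}) bounds the $j$th term by $\sqrt2\,\rho^j$, uniformly in $y$. Together with Eq.~(\ref{ficdef}), this is the exact FIC survival probability for every $w$.

The simulations of MD have small $\delta/L$, with $w$ of order $\sqrt\delta$. This regime has a simple limit, which we derive from the following known result~\cite{bolt,dsw}. Let $R_k$ be a walk with standard Gaussian steps, fix $z\ge0$, and let $\tau$ be the first $k\ge1$ with $R_k\le-z$. Then, as $n\to\infty$,
\begin{equation}
{\rm Prob}(\tau>n)\sim V(z)\sqrt{2/\pi n},\qquad V(z)=\langle-R_\tau\rangle ,
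\label{known}
\end{equation}
and the rescaled walk conditioned on $\tau>n$ converges in law to the Brownian meander.

Set $L=1$ and $y=z\sqrt\delta$. The sampled bridge has density $\ell^{-1/2}e^{-b^2(u)/2\ell}$ relative to a free walk. Given the increments, $h_0$ is Gaussian with mean $-I$ and variance $\sigma^2-v$, which tends to $\ell^3/12$. So $P_{\rm st}(y)Q(y)$ is the free-walk average of a bounded weight over the event $\tau>n$. As $\delta\to0$ the weight converges, uniformly on bounded sets of paths $X$, to the continuous functional
\begin{equation}
F[X]=\sqrt{\frac6\pi}\,\frac1{\ell^2}\exp\Big[-\frac{X(u)^2}{2\ell}-\frac6{\ell^3}\Big(\int_0^uX+\frac{\ell X(u)}2\Big)^2\Big].
\label{F}
\end{equation}
It follows that $P_{\rm st}(y)Q(y)\sim\sqrt\delta\,V(z)\sqrt{2/\pi u}\,\langle F\rangle_{\rm me}$, where the average is over a meander on $[0,u]$. Appendix~\ref{appA} shows that $\sqrt{2/\pi u}\,\langle F\rangle_{\rm me}=-f_0'(u)$, and $P_{\rm st}(0)\to\sqrt{6/\pi}$. We may average over $z$ by dominated convergence, since ${\rm Prob}(\tau>n)$ increases with $z$. Restoring $L$, we obtain, for $\delta/L\to0$ at fixed $u$ and $w/\sqrt\delta$,
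\begin{equation}
Q_{FIC}\sim{\cal K}\Big(\frac w{\sqrt\delta}\Big)\,\frac w2\sqrt{\frac\pi{6L}}\;|f_0'(u)|,\qquad
{\cal K}(z)=\frac2{z^2}\int_0^zV(z')\,dz' .
\label{factor}
\end{equation}
Continuous sampling corresponds to $V(z)=z$ and ${\cal K}=1$. At leading order, sampling therefore changes only the amplitude, as MD inferred from their data.

The amplitude can be evaluated explicitly. The ladder heights of the walk have mean $1/\sqrt2$, so by Wald's identity $\sqrt2\,V$ is their renewal function. The Spitzer-Baxter identity~\cite{feller} states that the renewal measure is the convolution exponential of the following density on $z>0$:
\begin{equation}
\sum_{k\ge1}\frac{e^{-z^2/2k}}{k\sqrt{2\pi k}}=\frac1{\sqrt{2\pi}}\sum_{j\ge0}\frac{\zeta(j+\frac32)}{j!}\Big(-\frac{z^2}2\Big)^j .
\end{equation}
Expanding the exponential gives
\begin{equation}
\sqrt2\,V(z)=1+1.0422\,z+0.2715\,z^2-0.0578\,z^3-0.0212\,z^4+0.0089\,z^5+\cdots .
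\end{equation}
MD used $L=10^4$, $\delta=1$ and $w=0.02\sqrt{L/12}\simeq0.577$. The terms shown give ${\cal K}\simeq3.25$. This is within $3\%$ of the factor $3.167$ that they fitted over a finite range of $x$. Their own estimate, from a single step of the walk, was $2.73$.

\section{Summary and discussions}
\label{concl}

We have obtained both spatial survival probabilities of the periodic EW interface exactly, for all values of the system size, sampling interval and lattice spacing. The zero-area constraint turns the problem into one for a sampled bridge above a parabola. That problem reproduces itself when the path is cut at a point of contact, which is why the recursion closes. The continuum Kardar-Parisi-Zhang interface on a ring has the same steady state, so the results with $\epsilon=0$ apply to it too. The second difference of $Q$ in $n$, at fixed $L$, gives the mean density of intervals of a given length between sign changes. The solution therefore also covers the statistic studied numerically in Ref.~\cite{zlk}.

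Some limits should be stated. The exact series converge slowly when $\ell/L$ is small, since $\rho$ is then close to $1$. The expansion (\ref{expansion}) is asymptotic, and we have not made it uniform as $u$ tends to $0$ or $1$. For finite initial conditions we have extracted only the leading small-$\delta$ term. The derivation also relies on Gaussian increments. We have performed no simulations, and the comparison above uses the published values of Ref.~\cite{md}. A direct test of Eq.~(\ref{main}), which has no adjustable parameter, could be made by resampling one set of profiles at several values of $\delta$.

\appendix

\section{Continuum limit}
\label{appA}

We use the path-integral method of Refs.~\cite{mc,md} on the unit ring, with $\lambda>0$ and $\ell=1-u$. Let $H=-\frac12\partial_z^2+\lambda z$ on the line, and let $H_+$ be the same operator on $z>0$ with an absorbing wall. Parametrize each Brownian loop by its mean height $y$. The Feynman-Kac formula then gives
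\begin{equation}
\int_{-\infty}^\infty e^{-\lambda y}G(u,y)\,dy=\frac{{\cal B}(u,\lambda)}\lambda=\sqrt{2\pi}\sum_\nu Z_\nu(u),\qquad
Z_\nu=e^{-uE_\nu}\langle\varphi_\nu|e^{-\ell H}|\varphi_\nu\rangle .
\label{trace}
\end{equation}
Here $\varphi_\nu$ are the normalized Airy eigenfunctions of $H_+$. They satisfy $\varphi_\nu'(0)^2=2\lambda$, and $E_\nu=\alpha_\nu(\lambda^2/2)^{1/3}$, where $-\alpha_\nu$ are the zeros of ${\rm Ai}$. We need the standard formulas~\cite{mc}
\begin{equation}
e^{-\ell H}(z,0)=\frac{e^{-z^2/2\ell-\lambda\ell z/2+\lambda^2\ell^3/24}}{\sqrt{2\pi\ell}},\qquad
\sum_\nu e^{-tE_\nu}=\frac{\big\langle e^{-\lambda t^{3/2}{\cal A}}\big\rangle}{\sqrt{2\pi}\,\lambda t^{3/2}} .
\label{std}
\end{equation}

Extend $\varphi_\nu$ by zero to $z<0$. Then $(H-E_\nu)\varphi_\nu$ is a point mass at the origin, of weight $-\varphi_\nu'(0)/2$. Differentiating $Z_\nu$ in $u$ gives
\begin{equation}
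Z_\nu'=-\tfrac12\varphi_\nu'(0)\,e^{-uE_\nu}\,(e^{-\ell H}\varphi_\nu)(0),\qquad
Z_\nu''=\tfrac12\lambda\,e^{-uE_\nu}\,e^{-\ell H}(0,0).
\label{Zder}
\end{equation}
At $u=1$ we have $Z_\nu=e^{-E_\nu}$ and $Z_\nu'=0$. We integrate $Z_\nu''$ twice and sum the positive terms using Eq.~(\ref{std}). Inverting the transform in $y$ then gives
\begin{equation}
G(u,y)={\rm Prob}({\cal A}<y)+\frac{\sqrt3}{2\pi}\int_u^1\frac{(t-u)\,dt}{t^{3/2}(1-t)^2}
\Big\langle\exp\Big[-\frac{6(t^{3/2}{\cal A}-y)^2}{(1-t)^3}\Big]\Big\rangle .
\end{equation}
The Airy density is smooth, with bounded derivatives that all vanish at the origin. So we may differentiate under the integral, and the first term does not contribute at $y=0$. This proves Eq.~(\ref{gp}).

For imaginary $\lambda=iq$ we have $|{\cal B}|\le e^{-q^2\ell^3/24}$, because the minimum contains an independent Gaussian part of variance $\ell^3/12$. Equations~(\ref{std}) and (\ref{Zder}) give the same bound for $\partial_u^2{\cal B}$, up to a factor proportional to $|q|$. By Taylor's formula in $u$, the derivative $\partial_u{\cal B}$ also has Gaussian decay, locally uniformly in $u$.

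Finally, summing the first of Eqs.~(\ref{Zder}) gives
\begin{equation}
\sum_\nu Z_\nu'=-\frac12\int_0^\infty dz\;\partial_{z_0}e^{-uH_+}(z_0,z)\big|_{z_0=0}\;e^{-\ell H}(z,0).
\end{equation}
A Brownian motion started at small $z_0$ stays positive up to $u$ with probability asymptotic to $z_0\sqrt{2/\pi u}$. Conditioned on doing so, it tends to the meander~\cite{dim}. Hence the last expression equals
\begin{equation}
-\frac12\sqrt{\frac2{\pi u}}\,\Big\langle e^{-\lambda\int_0^uX}\,e^{-\ell H}(X(u),0)\Big\rangle_{\rm me}.
\end{equation}
Inverting the transform (\ref{trace}) at $y=0$ gives $f_0'=2\partial_uG(u,0)=-\sqrt{2/\pi u}\,\langle F\rangle_{\rm me}$, with $F$ as in Eq.~(\ref{F}).

\section{Error bounds for the expansion in the sampling interval}
\label{appB}

Here $L=1$, $u_0\le u\le1-u_0$, and $\delta=u/n$ is small. Constants $C$ depend only on $u_0$, while $C_J$ may also depend on $J$. We write $U=\sum U_j\lambda^j$ and $W=\sum W_j\lambda^j$.

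\subsection{A local bound}

Suppose that $U_0$ and $W_0$ are analytic on a disc of radius $r$ about $s$, and are bounded there by $Kr^{-1/2}$ and $K'$. We claim that
\begin{equation}
|W_j(s)|\le K'\,\theta_j\,r^{-3j/2},\qquad\theta_j=(K+1)^jj!\,.
\label{local}
\end{equation}
Equation~(\ref{kdv}) is invariant when $s$, $\lambda$ and $U$ are scaled by $r$, $r^{3/2}$ and $r^{-1/2}$. So we may take $r=1$. It reads
\begin{equation}
(j+1)W_{j+1}=\sum_{p=0}^jU_{j-p}W_p'-\tfrac1{12}W_{j-1}''',
\end{equation}
and likewise for $U$. Let $\xi$ be the displacement from the center of the disc. We show by induction that the Taylor coefficients in $\xi$ of $U_j/K$ and $W_j/K'$ are bounded by those of $\theta_j(1-\xi)^{-1-2j}$. For $j=0$ this is Cauchy's inequality. The inductive step requires
\begin{equation}
K\sum_{p=0}^j(2p+1)\theta_p\theta_{j-p}+\tfrac23j^3\theta_{j-1}\le(j+1)\theta_{j+1}.
\end{equation}
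By symmetry the sum equals $(j+1)\sum_p\theta_p\theta_{j-p}$, which is at most $(j+1)^2\theta_j$. The second term is also at most $(j+1)^2\theta_j$. This proves Eq.~(\ref{local}).

\subsection{Expansion of each term}

The coefficient of $\lambda^j$ in $e^{\lambda^2/24}\Psi_n$ is
\begin{equation}
B_j=\sqrt{2\pi}\int\frac{ds}{2\pi i}\,e^sW_j(s),
\end{equation}
taken along a vertical segment with ${\rm Re}\,s>0$ and $|{\rm Im}\,s|\le\pi/\delta$. The integrand has period $2\pi i/\delta$. It is analytic for $|{\rm Im}\,s|<2\pi/\delta$, off the negative real axis. For $1\le j\le s_*\equiv1/(4\delta)$, we deform the contour into the following pieces:
\begin{itemize}
\item the arc $|s|=j$, $|\arg s|\le3\pi/4$;
\item the rays $\arg s=\pm3\pi/4$, for $j\le|s|\le s_*$;
\item vertical segments from the ends of the rays to ${\rm Im}\,s=\pm\pi/\delta$.
\end{itemize}
The horizontal connecting pieces cancel by periodicity. At each point of the contour we apply Eq.~(\ref{local}) with $r=(u_0/5)\min(|s|,s_*)$. Note that $j!\,r^{-3j/2}\le C^jj^{-j/2}$.

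On the arc and rays, regard $\sqrt\delta$ in the series (\ref{U0}) as a complex variable of modulus at most $|s|^{-1/2}$. The series converges on the disc, with $K\le C$. The actual value of $\sqrt\delta$ is at most half of this modulus.

In Eq.~(\ref{W0}), replace $T$ by its Taylor polynomial of degree $J-1$. The error is at most $C_J|z|^J$ for ${\rm Re}\,z\ge-1$ and $|{\rm Im}\,z|\le4$. So the term of order $\delta^m$ in $W_0$ is bounded on the disc by $C_m(\delta|s|)^me^{r-\ell\,{\rm Re}\,s}$, and the remainder obeys this bound with $m=J$.

Since $W_j$ is linear in $W_0$, Eq.~(\ref{local}) and Cauchy's inequality in $\sqrt\delta$ now give
\begin{equation}
\Big|W_j-\sum_{m<J}W_{j,m}\,\delta^{m/2}\Big|\le C_J\,C^jj^{-j/2}\,(\delta|s|)^{J/2}\,e^{r-\ell\,{\rm Re}\,s}.
\end{equation}
The term of order $m$ satisfies the same bound with $J=m$. It does so on the whole of the infinite rays, with $r=u_0|s|/5$. On the vertical segments, the exact forms of $U_0$ and $W_0$ give $K\le C$ and $K'\le Ce^{r-\ell\,{\rm Re}\,s}$.

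After multiplication by $e^s$, the exponential factor is $e^{r+u\,{\rm Re}\,s}$. It is at most $e^{2j}$ on the arc, $e^{-u_0|s|/2}$ on the rays, and $e^{-u_0s_*/2}$ on the vertical segments. We may therefore drop the segments and extend the rays to infinity in each term. Thus $B_j$ equals its termwise expansion, with an error of at most $C_JC^jj^{-j/2}\delta^{J/2}$.

Multiplication by $e^{-\lambda^2/24}$ preserves bounds of this form. The factor $S^{-2j-1}$ is analytic in $\delta$ and bounded by $C^{j+1}$ for $|\delta|\le1/2$. The terms of Eq.~(\ref{main}) therefore satisfy
\begin{equation}
\Big|Q_j-\sum_{m<J}Q_{j,m}\,\delta^{m/2}\Big|\le C_J\,C^j\,\delta^{J/2}\qquad(2j+1\le s_*),
\label{termexp}
\end{equation}
with $|Q_{j,m}|\le C_mC^j$. It is essential below that $C$ does not depend on $J$.

\subsection{Summation}

For small $\delta$, Eqs.~(\ref{rho}) and (\ref{termbound}) give
\begin{equation}
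|Q_j|\le C\delta^{-1}\rho_0^{\,j},\qquad\rho_0=1-u_0^3/2 .
\label{geo}
\end{equation}
We first show that the coefficients $Q_{j,m}$ also decay geometrically in $j$. Fix $m$, take $J>m$ and $\alpha>0$, and let $N=\lceil e^{\alpha j}\rceil$. For large $j$, Eqs.~(\ref{termexp}) and (\ref{geo}) both apply at the $J$ values $\delta=u/(Np^2)$, $p=1,\dots,J$. They bound a polynomial in $1/p$, of degree less than $J$, at $J$ fixed points. Solving for its coefficients gives
\begin{equation}
|Q_{j,m}|\le C_J\,N^{m/2}\big(N\rho_0^{\,j}+C^jN^{-J/2}\big).
\end{equation}
Choose $\alpha$ so that $e^{\alpha(1+m/2)}=\rho_0^{-1/2}$. Then choose $J$ so large that $Ce^{-\alpha(J-m)/2}\le\rho_0^{1/2}$. It follows that $|Q_{j,m}|\le C_m\rho_0^{\,j/2}$.

We can now define $f_0=1+\sum_jQ_{j,0}$, and $f_m=\sum_jQ_{j,m}$ for $m\ge1$. These sums converge absolutely and uniformly in $u$. To obtain an error $O(\delta^{J_0/2})$, cut all sums at $j_*=\Lambda\ln(1/\delta)$. Take $\Lambda$ so large that $\delta^{-1}\rho_0^{\,j_*/2}\le\delta^{J_0/2}$, which controls the discarded tails. Then take $J\ge J_0$ so large that $j_*C^{j_*}\delta^{J/2}\le\delta^{J_0/2}$, and sum Eq.~(\ref{termexp}) over $j\le j_*$. This proves Eq.~(\ref{expansion}).

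Finally, absolute convergence of $\sum_jQ_{j,m}$ is exactly the condition for exchanging this sum with the integral in Eq.~(\ref{inv}). For $\omega\ne0$, expanding the lattice factor only introduces polynomials in $j$, which do not affect convergence. Hence $f_m$ is obtained by applying Eq.~(\ref{inv}) to the coefficient of $\delta^{m/2}$ in $\langle e^{\lambda M}\rangle$, as was done in deriving Eq.~(\ref{fm}).

\end{document}
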